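\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\title{Acyclic reinforcement and the convergence\\ of ranking-based processes}
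\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Markov processes in $\R^d$ whose step distribution is determined by the current ranking of the components. Analytis, Gelastopoulos and Stojic proved that the ranking converges almost surely under a dominance assumption on every pair of components. We show that, for nondegenerate steps, it is enough that a certain directed graph on the permutations has no cycle. This is optimal: a system of rich-get-richer inequalities forces convergence if and only if its graph is acyclic. We also give a common extension of the two convergence theorems that allows degenerate steps. We then show that no computable condition is necessary and sufficient for an individual process. Almost sure convergence is undecidable, even for P\'olya urns with a fixed number of colors and strictly positive rational probabilities. As an application, a popularity ranking converges as soon as each item benefits from a higher position, however the items compare with each other.
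\end{abstract}

\section{Introduction}

A song at the top of a chart is played more often, and a link at the top of a page is clicked more often \cite{Salganik,Chuklin}. When the list is itself ordered by plays or clicks, position and popularity feed each other. The first question about such a system is whether the list eventually freezes or is reshuffled forever. If it freezes, then the long-run share of every item is set by the final order, which may owe more to early luck than to quality.

The earliest relevant results concern P\'olya urns. Hill, Lane and Sudderth \cite{HLS} proved that the proportions in a two-color urn converge almost surely, for a class of rules that includes those depending only on which color leads. Arthur, Ermoliev and Kaniovski \cite{AEK} allowed more colors and showed that stable fixed points of the urn function are limits with positive probability.

A general framework was introduced by Analytis, Gelastopoulos and Stojic \cite{AGS}. In a \emph{ranking-based process} $X_n\in\R^d$, the law of the next step is a function of the current ranking of the components. Their main theorem \cite[Theorem 2.7]{AGS} states that the ranking converges almost surely if the steps have finite second moments and a reinforcement assumption holds. (We number the results of \cite{AGS} as in the arXiv version.) Apart from a provision for ties and for components that move identically, the assumption is that in every pair of components there is one that has the larger mean increment whenever it is ahead of the other. They also identify the possible limits. A sufficient condition for convergence is applied to models of sequential choice in \cite{ACGS}.

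The assumption of \cite{AGS} is rigid in one respect. The same member of a pair must be favored wherever the two stand in the list, and whatever the order of the others. This can fail as soon as items differ in their sensitivity to position (Example \ref{ex:sensitivity}). It is natural to ask for the weakest reinforcement assumption that gives convergence and, beyond that, for a necessary and sufficient condition in terms of the step distributions. We answer both questions.

Our results are as follows. Draw an arrow from one strict ranking to another if they differ by the exchange of two neighbors and, in the first ranking, the lower of the two has a mean increment at least as large as the higher. If this graph has no cycle and the steps satisfy a mild regularity condition, then the ranking converges almost surely, and the number of changes has an exponential tail uniformly in the initial state (Theorem \ref{thm:main}). Theorem \ref{thm:general} extends this to degenerate steps, and it contains the theorem of \cite{AGS} with first moments in place of second moments. Acyclicity cannot be weakened: a set of inequalities of the form ``in this ranking, this component grows faster than that lower one'' guarantees convergence exactly when it leaves no cycle (Theorem \ref{thm:optimal}). Finally, a criterion for individual processes that uses the numerical values of the probabilities cannot be both exact and computable, because almost sure convergence is undecidable (Theorem \ref{thm:undecidable}).

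Several ideas come from other areas. Acyclicity is analogous to the finite improvement property of games \cite{MS}. Escape along an expanding spiral is a familiar mechanism for random walks in orthants \cite{FMM}. The closest precedent for Theorem \ref{thm:undecidable} is Gamarnik's theorem that stability of such walks is undecidable \cite{Gamarnik}, whose proof uses deterministic transitions; see \cite{BK} for a recent result on Hawkes processes. In our urns every color can be drawn at every step, so the simulated computation must survive noise and recover from every possible error. Computation by piecewise constant velocities goes back to \cite{AMP}, and the iteration of a map with a two-phase clock to \cite{Branicky}. Restarts of a simulated machine also appear in \cite{Korda}. Here the restarts are triggered by the randomness of the urn itself.

\section{Main results}

After fixing notation (Section \ref{sec:setting}) and defining the graph (Section \ref{sec:graph}), we prove the convergence theorem in Section \ref{sec:convergence} and extend it to degenerate steps in Section \ref{sec:degenerate}. Sections \ref{sec:optimal} and \ref{sec:undecidable} show that it is optimal and that no exact criterion is computable.

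\subsection{Ranking-based processes}\label{sec:setting}

Let $d\ge2$ and $[d]=\{1,\dots,d\}$. The \emph{ranking} of $x\in\R^d$ is the map $\rk(x):i\mapsto 1+\#\{j:x_j>x_i\}$. We write $\cR$ for the finite set of all rankings, and say that $i$ is above $j$ in $r$ if $r(i)<r(j)$. A ranking without ties is \emph{strict}.

For each $r\in\cR$ let $\mu^r$ be a distribution on $\R^d$ with finite mean $q^r$, and let $Z^r$ have law $\mu^r$. The associated \emph{ranking-based process} is the Markov chain $X_n=(X^1_n,\dots,X^d_n)$ for which $X_{n+1}-X_n$ has law $\mu^{\rk(X_n)}$ given the past $\cF_n$. We write $\PP_x$ when $X_0=x$. Our convergence results hold for every $x$, and hence for every initial distribution. The ranking \emph{converges} if $\rk(X_n)$ is eventually constant.

The process is an \emph{urn} if every step is one of the $d$ standard basis vectors. Then $q^r_i$ is the probability of adding a ball of color $i$. The urn is \emph{positive} if $q^r_i>0$ for all $r$ and $i$.

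For a strict ranking $r$ and $k\in[d-1]$, define the $k$-th \emph{gap}
\[
g^r_k(x)=x_{r^{-1}(k)}-x_{r^{-1}(k+1)} .
\]
Thus $\rk(x)=r$ if and only if all these gaps are positive. Let $r^{(k)}$ be the ranking obtained from $r$ by exchanging the components in positions $k$ and $k+1$. For $M\ge0$ put
\[
C_r(M)=\{x\in\R^d: g^r_k(x)\ge M\text{ for all }k\in[d-1]\}.
\]

\begin{definition}\label{def:regular}
The law $\mu^r$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $\PP(\langle v,Z^r\rangle>0)>0$ for every $v\neq0$ with $\sum_iv_i=0$.
\item[(R2)] If $r$ is strict and $g^r_k(q^r)=0$, then $\E[g^r_k(Z^r)^2]<\infty$.
\end{enumerate}
The process is regular if every $\mu^r$ is regular.
\end{definition}

Every positive urn is regular. Condition (R2) is weaker than the standing moment assumption of \cite{AGS}, and it is empty unless two neighbors have exactly equal means. Condition (R1) follows from the hypothesis of \cite[Proposition 2.17]{AGS}, which is that $\PP(Z^r_{\sigma_1}>Z^r_{\sigma_2}\ge\dots\ge Z^r_{\sigma_d})>0$ for every permutation $\sigma$. To see this, let $\sigma$ sort $v$ in decreasing order and sum by parts.

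\subsection{The overtaking graph}\label{sec:graph}

\begin{definition}
The \emph{overtaking graph} $\Gamma$ has the strict rankings as vertices, and an arrow $r\to r^{(k)}$ whenever $g^r_k(q^r)\le0$. A \emph{sink} is a vertex with no outgoing arrow, that is, a strict ranking $r$ with $\rk(q^r)=r$. A \emph{cycle} is a directed cycle through distinct vertices. Cycles of length two are allowed.
\end{definition}

\begin{assumption}[Acyclic reinforcement]\label{ass:acyclic}
The overtaking graph has no cycle.
\end{assumption}

The assumption compares only neighbors, and says nothing about rankings with ties.

\begin{example}\label{ex:AGS}
For a regular process, the assumption of \cite{AGS} says that every pair can be labeled $i,j$ so that $q^r_i>q^r_j$ whenever $i$ is above $j$. Then no arrow takes $j$ past $i$. A cycle would have to exchange some pair in both directions, so Assumption \ref{ass:acyclic} holds. The converse fails, as Example \ref{ex:sensitivity} shows.
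\end{example}

\subsection{Convergence of ranking}\label{sec:convergence}

Let $\cN$ be the number of times $n$ at which $\rk(X_{n+1})\ne\rk(X_n)$. The following estimate is the main step. We prove it after the theorem.

\begin{proposition}\label{prop:uniform}
For a regular process satisfying Assumption \ref{ass:acyclic}, there are $L\in\N$ and $\varepsilon>0$ such that $\PP_x(\cN<L)\ge\varepsilon$ for all $x\in\R^d$.
\end{proposition}

\begin{theorem}[Convergence of ranking]\label{thm:main}
Let $X_n$ be a regular process satisfying Assumption \ref{ass:acyclic}, and let $x\in\R^d$.
\begin{enumerate}
\item The ranking converges $\PP_x$-a.s. More precisely, $\PP_x(\cN\ge jL)\le(1-\varepsilon)^j$ for all $j\in\N$, where $L$ and $\varepsilon>0$ do not depend on $x$.
\item The limit $R$ is a.s.\ a sink of $\Gamma$, and $X_n/n\to q^R$ a.s.
\item $\PP_x(R=r)>0$ for every sink $r$.
\end{enumerate}
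\end{theorem}

The proof uses two lemmas. The first lets the process pass, in bounded time, deep into the region of any nearby ranking.

\begin{lemma}\label{lem:steer}
Let the process be regular. For all $K,M\ge0$ there are $n_*\in\N$ and $p_*>0$ with the following property. If $s$ is a strict ranking and $x$ is within distance $K$ of $C_s(0)$, then
\[
\PP_x\bigl(X_n\in C_s(M)\text{ for some }n\le n_*\bigr)\ge p_* .
\]
\end{lemma}

The second says that a process started deep in the region of $r$ is likely either to stay there or to leave close to an arrow.

\begin{lemma}\label{lem:exit}
Let the process be regular. There are $K,M>0$ such that the following holds for every strict $r$ and every $x\in C_r(M)$. Let $\tau=\inf\{n:\rk(X_n)\ne r\}$. With $\PP_x$-probability at least $1/2$, either $\tau=\infty$, or $X_\tau$ is within distance $K$ of $C_s(0)$ for some arrow $r\to s$.
\end{lemma}

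\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:uniform} and the strong Markov property at the time of the $jL$-th change. This gives $\PP_x(\cN\ge(j+1)L)\le(1-\varepsilon)\PP_x(\cN\ge jL)$, and part 1 follows.

On the event that $\rk(X_n)=r$ for all $n\ge n_0$, the process agrees from time $n_0$ on with a random walk of step law $\mu^r$. By (R1), the difference of any two components of this walk is a nontrivial random walk. Almost surely it does not stay at zero forever, and if its mean is at most zero it does not stay positive forever. Hence the event is null unless $r$ is a sink. The strong law of large numbers completes part 2.

For part 3, take $M$ from Lemma \ref{lem:exit}. The process reaches $C_r(M)$ with positive probability, by Lemma \ref{lem:steer} with $K$ equal to the distance from $x$ to $C_r(0)$. Since no arrow leaves $r$, it then keeps the ranking $r$ forever with probability at least $1/2$.
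\end{proof}

Note that the argument for part 2 did not use acyclicity: \emph{for any regular process, only sinks can be limits}. For steps with second moments this is part of \cite[Theorem 2.9]{AGS}.

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Take $K,M$ from Lemma \ref{lem:exit}, and then $n_*,p_*$ from Lemma \ref{lem:steer}. Let $h(r)\le d!-1$ be the length of the longest directed path from $r$. We show by induction on $h(r)$ that
\begin{equation}\label{eq:induction}
\PP_x\bigl(\cN\le h(r)(n_*+1)\bigr)\ge(p_*/2)^{h(r)+1}\qquad\text{for all }x\in C_r(M).
\end{equation}
With probability at least $1/2$, one of the two alternatives of Lemma \ref{lem:exit} occurs. In the first, $\cN=0$. In the second, which is impossible if $h(r)=0$, the process enters $C_s(M)$ within $n_*$ further steps with conditional probability at least $p_*$. By then it has made at most $n_*+1$ changes. Since $h(s)\le h(r)-1$, the induction hypothesis and the strong Markov property give \eqref{eq:induction}.

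An arbitrary $x$ lies in some $C_r(0)$, and so leads to $C_r(M)$ within $n_*$ steps with probability at least $p_*$. We may therefore take $L=d!\,(n_*+1)$ and $\varepsilon=p_*(p_*/2)^{d!}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:steer}]
Let $\pi$ be the orthogonal projection onto $\{v:\sum_iv_i=0\}$. We claim that there are $\delta,B,p>0$ such that
\begin{equation}\label{eq:elliptic}
\PP\bigl(\langle v,Z^r\rangle\ge\delta,\ |Z^r|\le B\bigr)\ge p
\end{equation}
for all $r\in\cR$ and all unit vectors $v$ with $\pi v=v$. For fixed $r$ and $v$, (R1) gives such constants with $2\delta$ in place of $\delta$. Then \eqref{eq:elliptic} holds for all unit vectors within $\delta/B$ of $v$, and the claim follows by compactness.

Put $\rho=B^2/\delta$. Choose $x'\in C_s(0)$ with $|x-x'|\le K$, and let
\[
y=x'-(M+2\rho)\,\bigl(s(1),\dots,s(d)\bigr)\in C_s(M+2\rho).
\]
Suppose that $w=\pi(y-X_n)$ has $|w|>\rho$. By \eqref{eq:elliptic}, with conditional probability at least $p$ the next step $z$ satisfies
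\[
|w-\pi z|^2\le|w|^2-2\delta|w|+B^2\le|w|^2-B^2 .
\]
The distance $|y-x|$ is bounded uniformly in $x$ and $s$, so we can fix $n_*\ge|y-x|^2/B^2$. With probability at least $p^{n_*}$ we have $|\pi(y-X_n)|\le\rho$ for some $n\le n_*$. At that time $X_n\in C_s(M)$, because $|g^s_k(z)|\le2|\pi z|$ for all $z$.
\end{proof}

To control the jump at time $\tau$ we need a standard estimate, which is proved in the Appendix.

\begin{lemma}\label{lem:green}
Let $V_n$ be a real random walk with step $D$. Suppose that $\E D<0$ and put $\alpha=1$, or that $\E D=0<\E D^2<\infty$ and put $\alpha=2$. There is a constant $c$ such that, for every starting point and every $y\ge0$,
\[
\sum_{n\ge0}\PP\bigl(V_0,\dots,V_n>0,\ V_n\le y\bigr)\le c\,(1+y)^\alpha .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exit}]
It suffices to find $K$ and $M$ for one $r$. Write $g_k=g^r_k$. Up to and including time $\tau$, the process agrees with a random walk $S_n$ with step law $\mu^r$ and $S_0=x$.

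If $g_k(q^r)>0$, then $\inf_n g_k(S_n-x)>-\infty$ a.s. We can thus choose $M$ so that, with probability at least $3/4$, all gaps with $g_k(q^r)>0$ stay positive forever along $S_n$.

If $g_k(q^r)\le0$, then Lemma \ref{lem:green} applies to $g_k(S_n)$, by (R1) and (R2). Summing over the value of $\tau$ and conditioning on the last step, we get
\[
\PP_x\bigl(\tau<\infty,\ g_k(S_\tau)\le0,\ |S_\tau-S_{\tau-1}|>K\bigr)
\le c\,\E\bigl[(1+|g_k(Z^r)|)^\alpha;\ |Z^r|>K\bigr].
\]
The right side does not depend on $x$ and tends to zero as $K\to\infty$. Choose $K$ so that its sum over these $k$ is at most $1/4$.

Hence, with probability at least $1/2$, either $\tau=\infty$, or the last step has length at most $K$ and every $k$ with $g_k(S_\tau)\le0$ gives an arrow $r\to r^{(k)}$. In the latter case let $x'$ be the first point of the segment from $S_{\tau-1}$ to $S_\tau$ at which some gap $g_k$ vanishes. Then $g_k(S_\tau)\le0$ by linearity, so $r\to r^{(k)}$. Moreover $x'\in C_{r^{(k)}}(0)$ and $|X_\tau-x'|\le K$.
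\end{proof}

\subsection{Degenerate steps}\label{sec:degenerate}

Regularity cannot simply be dropped from Theorem \ref{thm:main}. Let $d=2$, and let the step be $(0,1)$ when the components are tied and $(1,0)$ otherwise. The overtaking graph has a single arrow, but from the origin the ranking alternates forever. The theorem of \cite{AGS} does allow degenerate steps, so we now give a statement that contains both results. It uses the notion of dominance from \cite{AGS}, restricted to a set of rankings.

\begin{definition}
Let $\cC\subset\cR$. We say that $i$ \emph{quasi-dominates} $j$ on $\cC$ if every $r\in\cC$ with $r(i)<r(j)$ has $q^r_i>q^r_j$ or $Z^r_i=Z^r_j$ a.s. We say that $i$ \emph{dominates} $j$ on $\cC$ if, in addition, every $r\in\cC$ with $r(i)=r(j)$ has $\PP(Z^r_i>Z^r_j)>0$ or $Z^r_i=Z^r_j$ a.s. A pair is \emph{reinforced} on $\cC$ if one member dominates the other on $\cC$, or each quasi-dominates the other on $\cC$.
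\end{definition}

\begin{theorem}\label{thm:general}
Suppose that every set $\cC\subset\cR$ with at least two elements satisfies one of the following.
\begin{enumerate}
\item[(a)] Some pair is reinforced on $\cC$, and its relative order (above, tied or below) is not constant on $\cC$.
\item[(b)] The law $\mu^r$ is regular for every $r\in\cC$, and no cycle of $\Gamma$ is contained in $\cC$.
\end{enumerate}
Then the ranking converges a.s., from every initial state.
\end{theorem}

The assumption of \cite{AGS} is that every pair is reinforced on $\cR$, and it gives (a) for every $\cC$. The hypotheses of Theorem \ref{thm:main} give (b) for every $\cC$.

\begin{proof}
Fix $\cC$ with at least two elements, and fix $n_0$. Let $E$ be the event that $\rk(X_n)\in\cC$ for all $n\ge n_0$ and that every element of $\cC$ occurs infinitely often. Nonconvergence is a countable union of such events, so it is enough to show that $\PP(E)=0$.

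Suppose that (b) holds. For $r\notin\cC$, replace $\mu^r$ by the Gaussian law with identity covariance and mean $-(r(1),\dots,r(d))$. The strict rankings outside $\cC$ become sinks, so Theorem \ref{thm:main} applies to the new process. Started from $X_{n_0}$, the two processes can be coupled to agree until the ranking leaves $\cC$. Hence $\PP(E)=0$.

Suppose that (a) holds for the pair $\{i,j\}$. Consider first the case in which $i$ quasi-dominates $j$ on $\cC$ and some $r\in\cC$ has $i$ above $j$. Build the process from independent i.i.d.\ sequences, one with law $\mu^r$ for each $r$, by letting each step be the first unused term of the sequence of the current ranking. For $r\in\cC$ with $i$ above $j$, consider the partial sums of the $i$-th minus the $j$-th component of the $r$-th sequence. They vanish identically or form a walk with positive mean, so with positive probability they are all nonnegative. By independence, this holds for all such $r$ at once with some probability $\eta>0$. On that event, a process started with $i$ above $j$ keeps $i$ above $j$ as long as its ranking stays in $\cC$. Since some ranking in $\cC$ does not have $i$ above $j$, we get $\PP(E\mid\cF_n)\le1-\eta$ whenever $n\ge n_0$ and $X^i_n>X^j_n$. On $E$ there are infinitely many such $n$, while $\PP(E\mid\cF_n)\to1$ a.s.\ on $E$ by L\'evy's zero--one law. So $\PP(E)=0$.

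Up to exchanging $i$ and $j$, the only remaining case is that $i$ dominates $j$ on $\cC$ and no ranking in $\cC$ has $i$ above $j$. Then $\cC$ contains rankings in which the pair is tied and rankings in which it is not, so on $E$ the tie is broken infinitely often. If $\PP(E)>0$, some $r\in\cC$ with $r(i)=r(j)$ must have $\PP(Z^r_i\ne Z^r_j)>0$, and therefore $\PP(Z^r_i>Z^r_j)>0$. By the conditional Borel--Cantelli lemma, $i$ is then above $j$ infinitely often a.s.\ on $E$. This is a contradiction.
\end{proof}

\subsection{Optimality of acyclic reinforcement}\label{sec:optimal}

We now make precise what we mean by a rich-get-richer assumption, and determine which of these assumptions give convergence.

\begin{definition}
A \emph{reinforcement scheme} is a set $\cA$ of triples $(r,i,j)$ with $r\in\cR$ and $r(i)<r(j)$. A process \emph{obeys} $\cA$ if $q^r_i>q^r_j$ for all $(r,i,j)\in\cA$. The graph $\Gamma_\cA$ on the strict rankings has an arrow $r\to r^{(k)}$ whenever $(r,r^{-1}(k),r^{-1}(k+1))\notin\cA$.
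\end{definition}

A scheme may include rankings with ties, and pairs that are far apart in the ranking. The next theorem shows that such triples never help.

\begin{theorem}[Optimality]\label{thm:optimal}
For a reinforcement scheme $\cA$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma_\cA$ has no cycle.
\item[(ii)] For every regular process obeying $\cA$ and every initial state, the ranking converges a.s.
\item[(iii)] For every positive urn obeying $\cA$ and started empty, the ranking converges a.s.
\end{enumerate}
If $\Gamma_\cA$ has a cycle of length greater than two, then there is a positive urn obeying $\cA$ for which $X_n/n$ diverges with positive probability.
\end{theorem}

\begin{proof}
If a process obeys $\cA$, then $\Gamma$ is a subgraph of $\Gamma_\cA$. So (i) implies (ii) by Theorem \ref{thm:main}, and (ii) clearly implies (iii).

Suppose that $\Gamma_\cA$ has a cycle $(r_t)_{t\in\Z/m\Z}$, with $r_{t+1}=r_t^{(k_t)}$. Let $w_t$ be the ranking obtained from $r_t$ by tying the pair that is exchanged between $r_{t-1}$ and $r_t$. For each $r\in\cR$ choose a strict ranking $\hat r$ by breaking the ties of $r$. If $m>2$, the $w_t$ are distinct, and we choose $\hat w_t=r_t$. Define $v^r$ by $\sum_iv^r_i=0$ and
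\[
g^{\hat r}_k(v^r)=\begin{cases}-1,&\text{if $r=r_t$ and $k=k_t$ for some $t$},\\ 8,&\text{otherwise.}\end{cases}
\]
Put $q^r_i=1/d+\kappa v^r_i$, with $\kappa\in(0,1]$ so small that this defines a positive urn. Whenever $r(i)<r(j)$ we have $q^r_i-q^r_j\ge7\kappa$, except for the $m$ triples that correspond to the arrows of the cycle. These are not in $\cA$, so the urn obeys $\cA$.

Let $W_t(D)$ be the set of integer points with ranking $w_t$ whose untied pairs of components all differ by at least $D$. The empty urn reaches $W_0(D)$ with positive probability, for any $D$. If $M_n$ is a martingale with $M_0=0$ and increments bounded by $2$, then Azuma's inequality and a union bound give
\begin{equation}\label{eq:azuma}
\PP\bigl(|M_n|>\kappa(n+D)/10\text{ for some }n\bigr)\le Ce^{-cD}.
\end{equation}
Here and below, $C,c>0$ depend only on $\kappa$ and $d$.

\emph{Case $m=2$.} Start in $W_0(D)$. In the three rankings $r_0,w_0,r_1$, every pair other than the exchanged one has the same order, and its difference has mean increment at least $7\kappa$. By \eqref{eq:azuma}, for large $D$ there is positive probability that none of these differences ever vanishes. The ranking then stays in $\{r_0,w_0,r_1\}$. This set contains no sink, so the ranking a.s.\ does not converge on that event.

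\emph{Case $m>2$.} We claim that, from any point of $W_t(D)$ with $D\ge6$, the following has probability at least $1-Ce^{-cD}$:
\begin{equation}\label{eq:stage}
\text{for some $D'\ge2D$, the urn reaches $W_{t+1}(D')$ within $D'/\kappa$ steps.}
\end{equation}
Write $g_k=g^{r_t}_k$, $a=k_{t-1}$ and $b=k_t$. Since $m>2$, we have $a\ne b$. Let $n_0=\lfloor D/2\rfloor\ge D/3$. A step changes each difference of components by at most one. So up to time $n_0$ the ranking is $r_{t-1}$, $w_t$ or $r_t$, and $g_k\ge D/2$ for $k\ne a$. In these three rankings $g_a$ has mean increment at least $\kappa$. By \eqref{eq:azuma}, outside an event of probability $Ce^{-cD}$,
\[
g_a(X_{n_0})\ge\kappa n_0-\kappa(n_0+D)/10\ge\kappa D/5 ,
\]
and in particular $\rk(X_{n_0})=r_t$.

From then until the ranking changes, $X_{n_0+n}=X_{n_0}+S_n$, where $S_n$ is a random walk with step law $\mu^{r_t}$. Outside another event of probability $Ce^{-cD}$,
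\[
|g_k(S_n)-\kappa n\,g_k(v^{r_t})|\le\kappa(n+D)/10\qquad\text{for all $k$ and $n$.}
\]
Then $g_k(X_{n_0}+S_n)>7\kappa n$ for all $n$ and all $k\ne b$. The gap $g_b$ tends to $-\infty$ along the walk, so it first vanishes at some finite $n=\tau$. Moreover $D/2\le\kappa\tau+\kappa(\tau+D)/10$, which gives $\kappa\tau\ge D/3$. Put $D'=7\kappa\tau$. Then $X_{n_0+\tau}\in W_{t+1}(D')$, $D'\ge2D$ and $\kappa(n_0+\tau)\le D'$. This proves the claim.

Choose $D$ with $\sum_{j\ge0}Ce^{-c2^jD}<1$ and iterate \eqref{eq:stage}. With positive probability the urn visits $W_j(D_j)$ at a time $n_j$ for every $j$, where $D_{j+1}\ge2D_j$ and $n_j\le2D_j/\kappa+O(1)$. So the ranking does not converge. For large $j$, the vector $X_{n_j}/n_j$ has one tied pair, which changes from each $j$ to the next, and all its other pairs differ by at least $\kappa/3$. Hence $X_n/n$ does not converge either.
\end{proof}

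\subsection{Undecidability of convergence}\label{sec:undecidable}

A particular process may converge although its graph has a cycle, because the sizes of the drifts may prevent it from following the cycle forever. One might hope for an exact criterion that takes these sizes into account. No such criterion is computable.

\begin{theorem}[Undecidability]\label{thm:undecidable}
There is a fixed $d$ for which no algorithm decides, given the rational probabilities $q^r_i$ of a positive urn with $d$ colors started empty, whether $\rk(X_n)$ converges a.s. The same is true of the a.s.\ convergence of $X_n/n$.
\end{theorem}

We use Minsky's theorem \cite{Minsky} that there is a two-counter machine for which it is undecidable, given $N\in\N$, whether it halts when started with counters $(N,0)$. Number its states $0,\dots,J$, where $0$ is initial and $J\ge1$ is halting. A \emph{configuration} is a vector $\gamma\in\Z^3$ consisting of the state and the two counters. Its \emph{type} records the state and which counters are zero. One step of the machine adds to $\gamma$ a vector $e\in\Z^3$ that depends only on the type and has $|e|_\infty\le J$. We put $e=0$ in state $J$. Let $\gamma^0=(0,N,0),\gamma^1,\gamma^2,\dots$ be the successive configurations, and let $\Lambda=N+J+6$.

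We first build an auxiliary \emph{free urn}. It contains a clock that divides time into geometrically growing rounds, and a coin that is tossed once in each round. Depending on the coin, a round either restarts the machine or performs one of its steps. The restarts erase the effect of any early error. The three lemmas below hold for every integer initial state, and are proved in the Appendix.

\paragraph{Registers.}
Let $d=2m$, and suppose that we are given rational numbers $f_a(\sigma)$ for $a\in[m]$ and $\sigma\in\{-1,0,1\}^m$. Choose a rational $\kappa\in(0,1/2)$ with $\kappa|f_a(\sigma)|<1$ for all $a,\sigma$. Define the \emph{registers}
\[
Y^a_n=\frac m\kappa\,(X^{2a-1}_n-X^{2a}_n),
\]
and draw the colors $2a-1$ and $2a$ with probabilities $(1\pm\kappa f_a(\sgn Y_n))/(2m)$, respectively. The ranking determines the vector of signs $\sgn Y_n$, so this is a positive urn.

By the \emph{drift} of a process we mean its conditional mean increment. The drift of $Y^a$ is $f_a$. The drift of $|Y^a|$ is $f_a\sgn Y^a$ if $Y^a\ne0$, and $1/\kappa>2$ if $Y^a=0$. A register cannot change sign without visiting zero. By Azuma's inequality and the Borel--Cantelli lemma, a.s.\ for all large $n$,
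\begin{equation}\label{eq:noise}
\text{each $Y^a_n$ and each $|Y^a_n|$ is within $n^{2/3}$ of the sum of its first $n$ drifts.}
\end{equation}
We now list the registers and their drifts.

\paragraph{The clock.}
Let $\theta=\Lambda/(\Lambda+2)$. Two registers $A$ and $B$ have drifts
\[
f_A=\theta\sgn A-\sgn B,\qquad f_B=\sgn A+\theta\sgn B .
\]
We call $(A,B)$ the clock. Let $Q_1=\{A>0,B>0\},Q_2,Q_3,Q_4$ be the open quadrants in counterclockwise order, with indices taken modulo $4$.

\begin{lemma}\label{lem:clock}
Almost surely there are times $1\le s_1<s_2<\cdots$, determined by the path of the clock, such that for all $j$:
\begin{enumerate}
\item $\Lambda s_j\le s_{j+1}\le(\Lambda+4)s_j$.
\item At time $s_j$ the clock is on the half-axis between $Q_{j-1}$ and $Q_j$, at distance at least $\theta s_j$ from the origin.
\item During $[s_j,s_{j+1})$ the clock is in $Q_{j-1}$, in $Q_j$ or on that half-axis. During $[2s_j,s_{j+1})$ it is in $Q_j$.
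\end{enumerate}
\end{lemma}

Put $T_k=s_{4k+1}$, and call $[T_k,T_{k+1})$ \emph{round} $k$. It contains the disjoint windows
\[
I_k=[s_{4k+1},2s_{4k+2}),\qquad I'_k=[s_{4k+3},2s_{4k+4}).
\]
In round $k$, all visits of the clock to $Q_1$ lie in $I_k$, and there are at least $(\Lambda-2)T_k$ of them. All visits to $Q_3$ lie in $I'_k$, and there are at least $(\Lambda-2)s_{4k+3}$ of them.

\paragraph{The coin.}
A register $W$ has drift $-\sgn W$ when the clock is in $Q_3$, and drift $\sgn W$ otherwise. Round $k$ is a \emph{reset} if $W>0$ throughout $I_k$.

\begin{lemma}\label{lem:coin}
Almost surely the following hold.
\begin{enumerate}
\item For all large $k$, $W$ has a constant nonzero sign on $I_k$.
\item For all large $k$, some round with index in $[k-\sqrt k,k]$ is a reset.
\item For every $l$, infinitely many resets are followed by $l$ consecutive rounds that are not resets.
\end{enumerate}
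\end{lemma}

\paragraph{The memory.}
We define an auxiliary process $\xi_n=(t_n,y_n,y'_n)\in\Z\times\Z^4\times\Z^4$ by
\[
\xi_0=0,\qquad \xi_{n+1}=\xi_n+\varphi(\sgn Y_n),
\]
where $\varphi$, specified below, takes values in $\{-1,0,1\}^9$. We write $y=(u,z)$ with $z=(z_0,z_1,z_2)$. A configuration $\gamma$ will be stored as $y\approx u\cdot(1,\gamma)$.

For each linear form $\ell$ in a finite list we include a register $Y^\ell$ with drift $\ell(\varphi(\sgn Y))$. By \eqref{eq:noise}, $|Y^\ell_n-\ell(\xi_n)|\le n^{2/3}$ for all large $n$. We call $\sgn Y^\ell$ the \emph{reading} of $\ell$. The list consists of:
\begin{itemize}
\item the \emph{tests} $z_0-(j-\frac12)u$ for $j\in[J]$, and $z_i-\frac12u$ for $i=1,2$;
\item the coordinates of $t\cdot(1,\gamma^0)-y'$ and of $y'-y$;
\item for each type, with step vector $e$, the coordinates of $F_e(y)-y'$, where $F_e(u,z)=(u,z+ue)$.
\end{itemize}
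The readings of the tests define a \emph{decoded type}. Its state is the number of positive readings among the first $J$ tests, and its $i$-th counter is nonzero if the reading of $z_i-\frac12u$ is positive. We say that a vector \emph{chases} a target if each of its coordinates moves by the reading of the corresponding coordinate of the target minus the vector. The function $\varphi$ is given by three rules, and whatever they do not mention stays constant.
\begin{itemize}
\item If the clock is in $Q_1$ and $W>0$, then $y'$ chases $t\cdot(1,\gamma^0)$.
\item If the clock is in $Q_1$ and $W\le0$, then $y'$ chases $F_e(y)$, where $e$ is the step vector of the decoded type.
\item If the clock is in $Q_3$, then $y$ chases $y'$, and $t$ increases by one.
\end{itemize}

\begin{lemma}\label{lem:simulation}
Almost surely, for all large $k$: if the last reset before round $k$ is round $k-1-l$, then throughout $I_k$ the decoded type is the type of $\gamma^l$.
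\end{lemma}

\paragraph{The flag.}
The last register $H$ uses colors $1$ and $2$. When the clock is in $Q_1$, its drift is $+1$ if the decoded state is $J$, and $-1$ otherwise. At all other times its drift is zero.

This completes the free urn. No drift depends on $H$, the number of registers does not depend on $N$, and all probabilities are rational and computable from $N$.

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Fix rational probabilities $p_1>\dots>p_d>0$. Let $\mathcal U_N$ be the positive urn that uses these probabilities when $X^1>X^2$, and those of the free urn when $X^1\le X^2$. We show that if the machine halts on $N$, then $\rk(X_n)$ and $X_n/n$ converge a.s., and that otherwise both diverge with positive probability.

Suppose that the machine halts, and run the free urn from any integer state. By Lemmas \ref{lem:coin} and \ref{lem:simulation}, there are a.s.\ infinitely many $k$ for which the decoded state is $J$ throughout $I_k$. For such $k$, the drifts of $H$ sum to at least $-T_k$ before $I_k$, and to at least $(\Lambda-2)T_k$ during $I_k$. By \eqref{eq:noise}, $H$ is positive at the end of $I_k$ if $k$ is large.

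Thus the free urn a.s.\ reaches $\{X^1>X^2\}$ from every integer state, and so does $\mathcal U_N$. Once there, $\mathcal U_N$ stays in this set forever with probability at least $1-p_2/p_1$, by the gambler's ruin formula. So the event that $X^1_n>X^2_n$ for all large $n$ has probability bounded below, uniformly in the initial state. By L\'evy's zero--one law it has probability one. Hence $X_n/n\to(p_1,\dots,p_d)$ a.s., and the ranking converges.

Suppose that the machine does not halt, and run the free urn from the empty state. By Lemmas \ref{lem:coin} and \ref{lem:simulation}, from some time on the drift of $H$ is $-1$ at every visit of the clock to $Q_1$, and zero otherwise. These visits have positive lower density, so $H_n\to-\infty$ a.s.\ by \eqref{eq:noise}. There is therefore an integer $b\ge0$ such that, with positive probability, $X^1_n-X^2_n\le b$ for all $n$.

Now $\mathcal U_N$ draws color $2$ in its first $b$ steps with positive probability. This changes no register except $H$, on which no drift of the free urn depends. With positive probability, $\mathcal U_N$ then stays in $\{X^1\le X^2\}$ and agrees with a free urn forever. By Lemma \ref{lem:clock}, $(A_n,B_n)/n$ then returns infinitely often to each of the four half-axes, at a distance from the origin that is bounded below. So neither $\rk(X_n)$ nor $X_n/n$ converges.
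\end{proof}

\section{Applications}

\subsection{Ranking-based P\'olya urns}

The urn function of a ranking-based urn is the map $x\mapsto q^{\rk(x)}$ on the simplex. Its fixed points with distinct coordinates are exactly the vectors $q^r$ with $r$ a sink. Theorem \ref{thm:main} therefore extends \cite[Proposition 3.1(2)]{AGS} as follows.

\begin{corollary}
For a positive urn with acyclic overtaking graph, $X_n/n$ converges a.s.\ to a fixed point of the urn function with distinct coordinates. Every such fixed point is the limit with positive probability.
\end{corollary}

For two colors, the proportions converge with no reinforcement assumption \cite{HLS}, and it is noted in \cite{AGS} that the proof does not obviously extend to more colors. The statement itself does not extend. For $d=3$ and $\cA=\emptyset$, the graph $\Gamma_\cA$ has a cycle of length six. So Theorem \ref{thm:optimal} gives a positive ranking-based urn with three colors whose proportions diverge with positive probability. For smooth urn functions, nonconvergence along cycles is well known \cite{BH}.

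\subsection{Ranking items in online interfaces}

Let $X^i_n$ count the clicks on item $i$ in a list that is ordered by clicks. If users read from the top, then the click rate of an item depends on the item and on what is displayed above it. For an ordered list $\lambda$ of items other than $j$, let $\phi(j;\lambda)$ be the rate of $j$ when exactly the list $\lambda$ is above it. We write $\lambda i$ for $\lambda$ with the item $i$ appended.

\begin{corollary}\label{cor:position}
Consider a regular process such that, in every strict ranking $r$, we have $q^r_j=c_r\,\phi(j;\lambda)$, where $c_r>0$ and $\lambda$ is the list above $j$ in $r$. Suppose that
\begin{equation}\label{eq:position}
\phi(j;\lambda)>\phi(j;\lambda i)\qquad\text{for all distinct $i,j$ not in $\lambda$.}
\end{equation}
Then all the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}

\begin{proof}
To each strict ranking attach the vector of the values of $\phi$, read from the top position down. Consider an arrow $r\to r^{(k)}$, where $r$ begins with the list $\lambda$, followed by $i$ in position $k$ and then by $j$. We have
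\[
\phi(i;\lambda)\le\phi(j;\lambda i)<\phi(j;\lambda).
\]
So along the arrow the first $k-1$ entries of the vector are unchanged, and the $k$-th increases strictly. The vector thus increases in lexicographic order along every arrow, and $\Gamma$ has no cycle.
\end{proof}

Condition \eqref{eq:position} says only that each item is hurt by being pushed down. It makes no comparison between different items. In particular it holds if $q^r_i=\phi_i(r(i))$ with arbitrary strictly decreasing functions $\phi_i$. The position-based click model \cite{Chuklin}, treated in \cite[Section 3.2]{AGS}, corresponds to the product form $\phi_i(k)=u_ia_k$.

\begin{example}\label{ex:sensitivity}
Let $d=4$, and consider the urn in which $q^r_i$ is proportional to $\phi_i(r(i))$, where
\[
\phi_1=(8,7,2,1),\qquad\phi_2=\phi_3=\phi_4=(6,5,4,3).
\]
Item $1$ does well only near the top. When item $2$ is first and item $1$ is second, the lower item has the larger rate. The same is true when item $1$ is third and item $2$ is fourth. So neither of the two quasi-dominates the other, and the theorem of \cite{AGS} does not apply. By Corollary \ref{cor:position}, the ranking converges a.s.
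\end{example}

\section{Discussion}

For regular processes, the question of which rich-get-richer inequalities force the ranking to converge has a complete answer: they must leave no cycle of exchanges between neighbors. Inequalities between distant components, or in rankings with ties, play no role. For an individual process the situation is different. Acyclicity is then sufficient but not necessary, and by Theorem \ref{thm:undecidable} no algorithm closes the gap. In particular, in that dimension the convergent urns cannot be described by finitely many polynomial inequalities with rational coefficients.

Some questions remain open. We have not tried to minimize $d$ in Theorem \ref{thm:undecidable}. For regular processes with $d=2$, acyclicity is necessary as well as sufficient, since a cycle leaves no sink. It would be interesting to know the first dimension in which convergence becomes undecidable. For degenerate steps, we do not claim that Theorem \ref{thm:general} is optimal. Finally, the second moment in (R2) serves to control the jump at the end of a driftless excursion, and we have not determined how far it can be weakened.

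\appendix
\section{Supporting proofs}

\begin{proof}[Proof of Lemma \ref{lem:green}]
By the law of large numbers if $\alpha=1$, and by the central limit theorem if $\alpha=2$, there are $b>0$ and $n_1\ge1$ such that
\[
\PP(V_n-V_0\le-bn^{1/\alpha})\ge1/4\qquad\text{for all }n\ge n_1 .
\]
Let $n=\max\{n_1,\lceil(y/b)^\alpha\rceil\}$. From any point of $(0,y]$, the walk leaves $(0,\infty)$ within $n$ steps with probability at least $1/4$. Let $G$ be the number of visits to $(0,y]$ before the walk first leaves $(0,\infty)$. The strong Markov property at the $(jn+1)$-th visit gives $\PP(G>(j+1)n)\le\frac34\PP(G>jn)$. Hence $\E G\le4n$.
\end{proof}

In the remaining proofs we work on the event \eqref{eq:noise}. Implied constants may depend on $N$.

\begin{proof}[Proof of Lemma \ref{lem:clock}]
The drift of $|A|+|B|$ equals $2\theta$ off the axes and is larger on them. Also $|f_A|,|f_B|\le2$. Therefore
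\begin{equation}\label{eq:amplitude}
|A_n|+|B_n|\ge2\theta n-o(n),\qquad |A_n|,|B_n|\le2n+o(n).
\end{equation}
In each open quadrant, one of $|A|,|B|$ has drift $-(1-\theta)$. So the clock is on an axis at arbitrarily late times.

Let $s$ be such a time, with $s$ large. The drift field commutes with rotation by a right angle, so we may assume that $B_s=0<A_s$. Let $s'\le\infty$ be the next time at which $A$ vanishes. On $[s,s')$ the drift of $B$ is at least $1-\theta$. Hence
\[
B_n\ge(1-\theta)(n-s)-2n^{2/3}>0\qquad\text{for }s+s^{3/4}\le n\le s'.
\]
So from time $s+s^{3/4}$ until just before $s'$ the clock is in $Q_1$, where $A$ has drift $-(1-\theta)$. It follows that
\[
A_n=A_s-(1-\theta)(n-s)+O(n^{3/4})\qquad\text{for }s\le n\le s'.
\]
Thus $s'$ is finite and $s'-s=A_s/(1-\theta)+o(s)$. We have $2\theta/(1-\theta)=\Lambda$ and $2/(1-\theta)=\Lambda+2$, so \eqref{eq:amplitude} gives
\[
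\Lambda+1-o(1)\le s'/s\le\Lambda+3+o(1).
\]
At time $s'$ the clock is on the next half-axis, and the argument can be repeated. Hence, starting from any sufficiently late visit to the positive $A$-axis, the successive times $s,s',\dots$ have all the stated properties. We let $s_1\ge1$ be the first visit for which they do.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coin}]
Recall that $\Lambda\ge7$, and note that $|W_n|\le n+o(n)$. During $[2s_{4k+3},s_{4k+4})$ the drift of $|W|$ is $-1$ as long as $W\ne0$. This interval has length at least $5s_{4k+3}$, so for large $k$ it contains a zero of $W$. During $[2s_{4k},s_{4k+3})$ the clock avoids $Q_3$, so the drift of $|W|$ is at least $1$. Hence $|W_n|\ge n-2s_{4k}-o(n)>0$ on $I_k$ for large $k$. This proves part 1. It also shows that, from some $k$ on, the windows $I_k$ lie in distinct excursions of $W$ from zero.

The triple $(A,B,W)$ is a Markov chain on its own, and its transition probabilities are invariant under $W\mapsto-W$. So, given the path of $(A,B,|W|)$, the signs of the excursions of $W$ from zero are independent and fair. That path determines the windows and the excursions that contain them. Conditionally on it, the late rounds are therefore resets independently, each with probability $1/2$. Parts 2 and 3 follow from the two Borel--Cantelli lemmas.
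\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:simulation}]
The variables $t$ and $y$ are constant on $I_k$. Call their values $t^k$ and $y^k$. In round $k$, the vector $y'$ moves only during $I_k$, and $y$ moves only during $I'_k$. Let $\delta_k=T_{k+1}^{2/3}+1$, with $k$ large.

Suppose that a coordinate chases a constant target during one of the windows of round $k$. While its distance from the target exceeds $\delta_k-1$, the reading is correct, and each chasing step reduces the distance by one. Once the distance is at most $\delta_k$, it stays so. The coordinate thus ends within $\delta_k$ of the target, provided that the number of chasing steps is at least the initial distance.

Every coordinate of $\xi_n$ is at most $n$ in absolute value. So the initial distance is at most $(N+J+2)T_k$ in $I_k$, and at most $2s_{4k+3}$ in $I'_k$. In both cases there are enough chasing steps. If round $k$ is a reset, we obtain
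\begin{equation}\label{eq:reset}
|y^{k+1}-t^k\cdot(1,\gamma^0)|_\infty\le2\delta_k .
\end{equation}
If it is not a reset, then $W<0$ on $I_k$ by Lemma \ref{lem:coin}. If in addition the decoded type is constant on $I_k$, with step vector $e$, we obtain
\begin{equation}\label{eq:step}
|y^{k+1}-F_e(y^k)|_\infty\le2\delta_k .
\end{equation}

Now let round $h$ be a late reset, and put $c=t^h$. Counting the visits to $Q_3$ in round $h-1$ gives $c\ge s_{4h-1}\ge T_h/(\Lambda+4)^2$. Suppose that none of the rounds $h+1,\dots,h+l$ is a reset. By Lemma \ref{lem:coin}, $l\le2\sqrt h$. Since $T_h\ge2^h$ and $T_{h+l+2}\le(\Lambda+4)^{4(l+2)}T_h$, we have
\begin{equation}\label{eq:small}
2(J+2)^{l+1}\delta_{h+l+1}\le e^{O(\sqrt h)}\,T_h^{2/3}<c/2
\end{equation}
for large $h$, uniformly in $l$. We prove by induction on $l$ that
\begin{equation}\label{eq:error}
|y^{h+1+l}-c\cdot(1,\gamma^l)|_\infty\le2(J+2)^l\delta_{h+l},
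\end{equation}
and that the decoded type on $I_{h+1+l}$ is the type of $\gamma^l$.

For $l=0$, the bound \eqref{eq:error} is \eqref{eq:reset}. Assume \eqref{eq:error} for some $l$. At the point $c\cdot(1,\gamma^l)$, every test has absolute value at least $c/2$, and the signs of the tests give the type of $\gamma^l$. During $I_{h+1+l}$, the register of a test differs from this value by at most
\[
2(J+1)(J+2)^l\delta_{h+l}+\delta_{h+l+1}<c/2,
\]
by \eqref{eq:small}. So the type is decoded correctly. If round $h+1+l$ is not a reset, then \eqref{eq:step} applies with the step vector $e$ of $\gamma^l$. The linear map $F_e$ sends $c\cdot(1,\gamma^l)$ to $c\cdot(1,\gamma^{l+1})$, and its norm for $|\cdot|_\infty$ is at most $J+1$. This gives \eqref{eq:error} for $l+1$.

Finally, by Lemma \ref{lem:coin}, the index $h$ of the last reset before round $k$ tends to infinity with $k$. The lemma follows.
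\end{proof}

\end{document}
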